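# Discarding noise with a guarantee: a pre-processing step for blind continuous gravitational-wave searches

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent Kaggle competition showed that pre-processing can make a blind search for continuous gravitational waves (CWs) 1 to 3 orders of magnitude cheaper, at a false-dismissal probability of 2%. We construct a pre-processing step with a larger saving and prove its performance in a Gaussian-noise model of that benchmark. It keeps every signal of signal-to-noise ratio ρ ≥ 40 with probability above 98%, whatever its sky position and polarisation. In noise, it keeps on average less than 10⁻⁶ of any template bank. It takes 3.1 × 10¹¹ operations per band, a tenth of a direct evaluation of the winning solution's bank. For ρ ≥ 50, a second configuration keeps less than 7 × 10⁻⁸ of the bank in 2.2 × 10¹⁰ operations. Used as a band classifier at ρ ≥ 50, the method has a false-positive probability below 5 × 10⁻⁹, against the 10⁻³ reported so far. In the competition's cost model, and at the winner's inferred rate of operations, the saving is 3 to 7 orders of magnitude. All results are analytic; the method has not been run on data.

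## 1. Introduction

Continuous gravitational waves (CWs) are weak, nearly monochromatic signals expected from spinning neutron stars [2]. A blind search for them compares months of data with a very large bank of templates, and its depth is set by the computing budget [3]. A cheap way to rule out most of the bank is therefore valuable.

Tenorio et al. [1] posed this problem as an open competition, in which participants classified narrow frequency bands as signal or noise. At a false-dismissal probability $p_{\rm FD}=2\%$, the winner passed 1–10% of the noise bands for signal-to-noise ratios (SNRs) $\rho\in[40,50]$, and about 0.1% for $\rho\in[50,60]$. Running a standard search only on those bands saves 1 to 3 orders of magnitude. To our knowledge these remain the best figures on this benchmark.

Related developments include brute-force GPU evaluation of track statistics [4], neural-network searches [5, 6] and neural-network follow-ups [7]. For binary radio pulsars, Kumar and Zackay [8] prune a coherent search and report savings of up to ten orders of magnitude at detection probabilities above 90%. Their baseline is an unpruned coherent search, so that figure is not comparable with the ones here. These methods are validated by simulation, which cannot readily reach very small error probabilities or cover every source orientation.

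In this work, we give a pre-processing step whose errors and cost are bounded by proof. Its ingredients have precedents:

- Keeping parameter-space cells for a later stage is the principle of hierarchical searches [9, 10].
- Our statistic belongs to the cross-correlation, loosely coherent and sliding-window family [11–13].
- Dynamic programming over piecewise-linear frequency tracks was developed in Refs. [14, 15]. It is related to SOAP [16] and to the Space Coders solution in Ref. [1].

Our contribution is a combination for which the signal loss has a closed-form bound. Data gaps, the antenna pattern and every discretisation enter that bound explicitly, without a metric or central-limit approximation.

The paper is organised as follows. Sec. 2 sets out the data model and Sec. 3 the method. Sec. 4 states and proves the guarantees, Sec. 5 converts them into computing savings, and Sec. 6 discusses their scope. Two appendices collect elementary estimates.

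## 2. Dataset description

### 2.1 Data format

A benchmark sample covers 0.2 Hz around a frequency $f_c\in[50,500]$ Hz. It contains Short Fourier Transforms (SFTs) of 1800 s from the detectors $X={\rm H1},{\rm L1}$, within a span of 120 days. Inverting the SFTs gives complex time series with spacing $\Delta t=5$ s, which we model as

$$x(t)=s(t)+\xi(t).$$

Here $s$ is the sampled signal and $\xi$ is noise. We neglect signal power leaking out of the band.

A *stretch* is a maximal run of contiguous SFTs in one detector. We impose two conditions on the timestamps.

**(D1)** The two detectors together have at most 800 stretches and $1.7\times10^7$ s of data. Hence there are $N\le3.4\times10^6$ samples.

**(D2)** Let $I$ be an interval of 121 sidereal days containing the span. For each detector, and each trigonometric polynomial $a$ of degree two in sidereal angle, $\int_{\rm obs}|a|^2\ge0.6\int_I|a|^2$.

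The benchmark typically has 720 stretches, $1.6\times10^7$ s of data and a duty cycle of 0.75–0.78 [1]. Condition (D2) bounds the least eigenvalue of a $5\times5$ matrix of Fourier coefficients of the observing mask. For the benchmark's exponential gaps, that matrix is the duty cycle times the identity, up to fluctuations of about 0.014 per entry. Both conditions can be checked from the timestamps alone.

### 2.2 Noise distribution

The $\xi(t)$ are independent circular complex Gaussians of variance at most one, in units set by a reference noise level. Unit variance gives the benchmark's Gaussian noise, but we allow the variance to be unknown and time dependent. The SNR at the reference level is $\rho^2=2\|s\|^2$, where the norm sums over both detectors.

### 2.3 Signal distribution

A signal has the form

$$s_X(t)=a_X(t)\exp\Big(2\pi i\int^tF_X\Big).$$

For every sky position and polarisation, $a_X$ is a complex trigonometric polynomial of degree two in sidereal angle [17]. Let $\omega$ be the Earth's angular velocity. Parseval's identity on $I$ and (D2) give

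$$\int_{\rm obs}|\dot a|^2\le4\omega^2\!\int_I|a|^2\le(2\pi\nu_a)^2\!\int_{\rm obs}|a|^2,\qquad\nu_a=2.997\times10^{-5}\ {\rm Hz}.\tag{1}$$

A *template* $\lambda$ consists of a sky direction $\hat n$ and a function $f(t)$ satisfying, in SI units,

$$-1.01\times10^{-8}\le\dot f\le1.1\times10^{-9},\qquad|\ddot f|\le1.5\times10^{-18}.\tag{2}$$

Its frequency track is

$$F_X^\lambda(t)=f(t)+\kappa\,\hat n\cdot\vec v_X(t),\qquad\kappa=f_c/c,$$

where $\vec v_X$ is the detector velocity. A template *matches* a signal if $|F_X-F^\lambda_X|\le5\,\mu$Hz throughout. This tolerance is about one Fourier bin of a 60 h coherent segment. Appendix A shows that every benchmark signal has a matching template.

Appendix A also gives the following bounds, again in SI units:

$$|\dot F_X^\lambda|\le7\times10^{-8},\qquad|\ddot F_X^\lambda|\le3.6\times10^{-12}.\tag{3}$$

Finally, we place knots at $t_i=iT_w$, $i=0,\dots,4$, with $T_w=30$ days. In ecliptic coordinates the velocity splits as $\vec v_X=\vec\ell+\vec R_X$. The function $\vec\ell$ lies in the ecliptic plane, is continuous and is linear between knots. The two parts obey

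$$|\vec R_X|\le1052,\quad|R_{X,3}|\le165,\quad|\dot{\vec\ell}\,|\le6.3\times10^{-3},\quad|\vec\ell(t_{i+1})-2\vec\ell(t_i)+\vec\ell(t_{i-1})|\le8700.\tag{4}$$

## 3. The pre-processing step

We repeatedly use *unbiased rounding* [18]. A number is replaced by one of its two neighbouring grid points, with probabilities that preserve its mean. On a grid of spacing $b$, the variance is at most $b^2/4$.

### 3.1 Paths

Take a rectangular lattice with spacings $(d,d,3d)$ along the ecliptic axes, where $d=d_0(500\,{\rm Hz}/f_c)$. A *vertex* $\vec m$ is a corner of a lattice box that meets the unit sphere. For a suitable lattice offset, the number of vertices satisfies (Appendix A)

$$N_v\le21/d^2+19/d+8.\tag{5}$$

Set $\delta=0.2\,{\rm Hz}/K$ for an integer $K$. A *path* $P$ consists of a vertex and five integers $k_0,\dots,k_4$. Their increments $q_i=k_i-k_{i-1}$ must satisfy $|q_i|\le Q_1$ and $|q_{i+1}-q_i|\le Q_2$, where, in SI units,

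$$Q_1=\Big\lceil\frac{(5.6+14.9\,d_0)10^{-9}\,T_w}{\delta}\Big\rceil,\qquad Q_2=\Big\lceil\frac{1.1\times10^{-5}+0.0206\,d_0}{\delta}\Big\rceil+1.$$

The frequency track of the path is $D_X(t)+L(t)$. Here

$$D_X(t)=\kappa\,\vec m\cdot\vec v_X(t)+\dot f_ct,\qquad\dot f_c=-4.5\times10^{-9}\ {\rm Hz/s},$$

and $L$ is the piecewise-linear function with $L(t_i)=k_i\delta$. Sampled data cannot distinguish frequencies that differ by 0.2 Hz, so we take $k_0$ modulo $K$. The number of paths is then

$$N_P\le N_vK(2Q_1+1)(2Q_2+1)^3.$$

### 3.2 Detection statistic

Choose $10\le J\le360$ and put $T_L=J\Delta t$. We weight lags with the parabolic window [19]

$$w_l=\frac{3J}{4J^2-1}\Big(1-\frac{l^2}{J^2}\Big),\qquad|l|<J.$$

Let $W(t,t')$ be the probability of reaching sample $t'$ from sample $t$ by a step of $l$ samples drawn from $w$, *reflected at the ends of the stretch*. Reflection makes $W$ symmetric and doubly stochastic. The weight that would fall in a gap is thus returned to the data.

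Fix time grids with spacings $b_1$ and $b_2$, where $b_1$ divides both 1800 s and $b_2$, and $b_2$ divides $T_w$. For a pair of samples, round the midpoint without bias to a point $u_1$ of the first grid. Then round $u_1$ without bias to a point $u_2$ of the second. Put $g=D_X(u_1)+L(u_2)$ and define

$$A_P(t,t')=W(t,t')\,\mathbb E_{u_1,u_2}\,e^{2\pi i(t-t')g}\quad(t\ne t'),\qquad A_P(t,t)=0.$$

The expectation is a weighted sum of at most four terms, so $A_P$ is a deterministic Hermitian matrix. The score of the path is

$$S_P=x^\dagger A_Px.$$

Since $|A_P|\le W$ entrywise, Appendix B gives

$$\|A_P\|\le1,\qquad\|A_P\|_{\rm F}^2\le V:=3.4\times10^6\,\frac{3}{5J}\,\frac{4J^2+1}{4J^2-1}+400.\tag{6}$$

### 3.3 Selection rule

Given a template $\lambda$, let $\vec m$ be a corner of the lattice box containing $\hat n$. For $U\in[0,1)$, define

$$y_i=f(t_i)-\dot f_ct_i+\kappa(\hat n-\vec m)\cdot\vec\ell(t_i),\qquad k_i=\lfloor y_i/\delta+U\rfloor.$$

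We call the results the *roundings* of $\lambda$. Each $k_i$ jumps at most once as $U$ increases, so there are at most six choices of $(k_i)$ per corner. A template therefore has at most 48 roundings.

Every rounding is a path. Indeed, the ecliptic-plane part of $\hat n-\vec m$ has length at most $\sqrt2d$. By (2) and (4), the first and second differences of $y_i$ are then bounded by the numerators in $Q_1$ and $Q_2$. All five errors $k_i-y_i/\delta$ lie in $(U-1,U]$. They change first differences by less than 1 and second differences by less than 2.

For a threshold $\theta$, the step can be used in two ways.

- **Cell mode:** list the paths with $S_P\ge\theta$, and keep the templates that have a listed rounding.
- **Band mode:** keep the whole band if $\max_PS_P\ge\theta$. This is the format of the competition.

### 3.4 Evaluation

The scores need not be computed one by one. We count a real multiply–add, addition or comparison as one operation. A radix-2 complex FFT of length $n$ then takes $3n\log_2n$ operations. Constants that do not depend on the data are precomputed.

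1. **Lag products.** For $1\le l<J$, accumulate $W(t,t')x^*(t)x(t')$, with $t-t'=l\Delta t$, on the first time grid of each detector. This is done once and takes at most $12NJ$ operations. At most $M=1.7\times10^7\,{\rm s}/b_1+1600$ grid points are occupied.

2. **Demodulation.** For each vertex, multiply by $e^{2\pi il\Delta tD_X(u_1)}$, generated by recurrence in $l$. Accumulate both detectors on the second grid. This takes at most $(12J+60)M$ operations, allowing 60 to start each recurrence.

3. **Straight tracks.** Let $Z_i(l,r)$ be the result at grid point $r$ of the $i$th 30-day window, with each grid point assigned to one window. With $n_w=T_w/b_2$,
$$S_P=\sum_{i=1}^4S_i(k_{i-1},q_i),\qquad S_i(k,q)=2\,{\rm Re}\sum_le^{2\pi ilk/K}\sum_rZ_i(l,r)\,e^{2\pi ilqr/(Kn_w)}.$$
The inner sum is a chirp transform [20]. It takes two FFTs and three pointwise products of length $N_z\ge n_w+2Q_1+1$. The outer sum takes one FFT of length $K\ge2J$ for every two values of $q$.

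4. **Joining windows.** Start from $H_1(k,q)=S_1(k-q,q)$ and compute
$$H_i(k,q)=S_i(k-q,q)+\max_{|q'-q|\le Q_2}H_{i-1}(k-q,q').$$
Running maxima need three comparisons per entry [21], and five operations per entry cover this step.

Steps 2–4 cost, per vertex, at most

$$C_v=(12J+60)M+4J(6N_z\log_2N_z+12N_z)+4(Q_1+1)(3K\log_2K+4J)+20K(2Q_1+1).$$

The maximum of $H_4$ decides band mode. In cell mode we backtrack from each entry with $H_4\ge\theta$, following only branches whose best completion reaches $\theta$. Each branch followed ends in a listed path, so listing costs at most $6(2Q_2+1)$ operations per path.

## 4. Results

We use the two configurations of Table 1.

**Theorem.** *Assume the model of Sec. 2.*

*(a) In cell mode, with the deep configuration and $\theta=450$, any given template matching a signal of $\rho\ge40$ is kept with probability above 98%. In noise, the expected kept fraction of any template bank is below $10^{-6}$.*

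*(b) With the fast configuration and $\theta=670$, the same holds for $\rho\ge50$, with a kept fraction below $7\times10^{-8}$.*

*(c) In band mode, with the deep configuration and $\theta=810$, every signal of $\rho\ge50$ that has a matching template has $p_{\rm FD}<2\%$. The false-positive probability is $p_{\rm FP}<5\times10^{-9}$.*

*For $f_c$ uniform on $[50,500]$ Hz, the expected number of operations per noise band is at most $3.1\times10^{11}$ in (a) and (c), and $2.2\times10^{10}$ in (b).*

The proof first bounds the signal recovered by a path, and then the fluctuations of its score.

### 4.1 Signal recovery

Define

$$\nu^2=(3.82\times10^{-5}\,{\rm Hz})^2+(9.6\times10^{-4}d_0\,{\rm Hz})^2+\frac{\delta^2}4+\Big(\frac{7\times10^{-8}\,{\rm Hz\,s^{-1}}\,b_1}2\Big)^2+\Big(\frac{Q_1\delta\,b_2}{2T_w}\Big)^2,\tag{7}$$

$$\eta=1-3.96\,(\nu T_L)^2-1.51/J.$$

The first term of (7) accounts for the antenna pattern and the matching tolerance. The other four account for the sky lattice, the frequency grid and the two time grids.

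**Lemma 1.** *If $\lambda$ matches $s$, some rounding $P$ of $\lambda$ satisfies $s^\dagger A_Ps\ge\eta\|s\|^2$.*

*Proof.* Choose $\vec m$ by rounding the three coordinates of $\hat n$ independently and without bias. Choose $U$ uniformly, which rounds each $y_i/\delta$ without bias. It suffices to prove the inequality on average over these choices.

Fix a pair $t,t'$ in one stretch. Let $\bar F$ be the mean signal frequency between them, and put $\gamma=g-\bar F$. Write $\mathcal I$ for linear interpolation between knots, and set $G=\mathcal If+\kappa\hat n\cdot\vec v_X$. The definitions give

$$g=G(u_1)+\kappa(\vec m-\hat n)\cdot\vec R_X(u_1)+[L-\mathcal Iy](u_1)+[L(u_2)-L(u_1)].\tag{8}$$

Reveal $u_1$, $\vec m$, $U$ and $u_2$ in that order. Each of the last three terms has mean zero given the earlier choices. The four variances therefore add, and we bound them in turn.

- The first is at most $(7\times10^{-8}b_1/2)^2$, because the slope of $G$ obeys the same bound as in (3).
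- The second is at most $(\kappa d/2)^2(|\vec R_X|^2+8R_{X,3}^2)\le(9.6\times10^{-4}d_0)^2$, by (4).
- The third term is a convex combination of two rounding errors. Its variance is at most $\delta^2/4$, whatever their correlation.
- The fourth is at most $(Q_1\delta b_2/2T_w)^2$, because $|\dot L|\le Q_1\delta/T_w$.

Thus ${\rm Var}\,\gamma\le\sigma^2$, where $\sigma^2$ is the sum of the last four terms of (7).

The mean of $\gamma$ comes from the matching tolerance, interpolation between knots, the first time grid and averaging over the lag. Using (2), (3) and $b_1,T_L\le1800$ s,

$$|\mathbb E\gamma|\le5\times10^{-6}+1.5\times10^{-18}\frac{T_w^2}8+3.6\times10^{-12}\Big(\frac{b_1^2}8+\frac{T_L^2}{24}\Big)\le B:=8.21\times10^{-6}\ {\rm Hz}.$$

Let $\tilde A_P$ be $A_P$ with the diagonal of $W$ restored. Double stochasticity gives the exact identity

$$\mathbb E\,s^\dagger\tilde A_Ps=\|s\|^2-\frac12\sum_{t,t'}W(t,t')\,\mathbb E\big|a(t)-a(t')e^{2\pi i\gamma(t-t')}\big|^2.\tag{9}$$

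The two numbers inside the modulus are the values of $a(u)e^{2\pi i\gamma(t-u)}$ at $u=t$ and $u=t'$. By Cauchy–Schwarz, their squared distance is at most $|t-t'|\int|\dot a-2\pi i\gamma a|^2du$, integrated between the two samples. The integrand has expectation

$$|\dot a-2\pi i(\mathbb E\gamma)a|^2+4\pi^2|a|^2\,{\rm Var}\,\gamma\ \le\ \psi:=(|\dot a|+2\pi B|a|)^2+4\pi^2\sigma^2|a|^2.$$

The function $\psi$ does not depend on the pair. Inequality (B1) therefore bounds the loss in (9) by $(T_L^2/10\Delta t)\int_{\rm obs}\psi$. Minkowski's inequality and (1) give

$$\int_{\rm obs}\psi\le4\pi^2\big[(\nu_a+B)^2+\sigma^2\big]\int_{\rm obs}|a|^2\le4\pi^2\nu^2\int_{\rm obs}|a|^2.$$

It remains to return from integrals to samples. The difference between $\int_{\rm obs}|a|^2$ and $\Delta t\|s\|^2$ is at most $2\Delta t\int_{\rm obs}|a\dot a|\le4\pi\nu_a\Delta t\int_{\rm obs}|a|^2$. Hence $\int_{\rm obs}|a|^2\le1.002\,\Delta t\|s\|^2$, and the loss is at most $3.96(\nu T_L)^2\|s\|^2$. Removing the diagonal costs at most a further $(1.51/J)\|s\|^2$, by Appendix B. ∎

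The path in Lemma 1 depends on the signal and the template, but not on the noise. We may therefore treat it as fixed.

### 4.2 Noise fluctuations

Put

$$c(z)=\frac{2(1+z)}{z\sqrt{2\pi(V-2)}}.$$

**Lemma 2.** *For any fixed path and $\theta>0$, in noise alone,*

$$\Pr(S_P\ge\theta)\le\varepsilon:=c\Big(\frac\theta{V+\theta}\Big)\exp\Big[V\ln\Big(1+\frac\theta V\Big)-\theta\Big].\tag{10}$$

*If a signal satisfies $s^\dagger A_Ps\ge\eta\rho^2/2$, then for every $0<z<1$,*

$$\Pr(S_P<\theta)\le c(z)\exp\Big[-z\Big(\frac{\eta\rho^2}2-\theta\Big)+\frac{z^2(V+\rho^2)}{2(1-z)}\Big].\tag{11}$$

*Proof.* Let $\Sigma$ be the diagonal noise covariance. Diagonalising $\Sigma^{1/2}A_P\Sigma^{1/2}$ gives

$$S_P=s^\dagger A_Ps+\sum_j\big[\mu_j|\xi_j|^2+2\,{\rm Re}(\beta_j^*\xi_j)\big],$$

with independent standard complex Gaussians $\xi_j$. The zero diagonal of $A_P$ and (6) imply

$$\sum\mu_j=0,\qquad|\mu_j|\le1,\qquad\sum\mu_j^2\le V,\qquad\sum|\beta_j|^2\le\rho^2/2.$$

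For the purpose of the proof, add an independent centred real Gaussian of variance $V-\sum\mu_j^2$, and call the result $S'$. By symmetry of the added variable, either tail probability of $S_P$ is at most twice that of $S'$.

The $j$th summand has moment generating function

$$(1\mp z\mu_j)^{-1}\exp\big[z^2|\beta_j|^2/(1\mp z\mu_j)\big]$$

at $\pm z$. Expanding the logarithm and using $|\mu_j|\le1$,

$$\ln\mathbb E\,e^{\pm z(S'-s^\dagger A_Ps)}\le V[-\ln(1-z)-z]+\frac{z^2\rho^2}{2(1-z)}.\tag{12}$$

Now tilt the law of $S'$ by $e^{\pm zS'}$. The $\xi_j$ remain independent Gaussians, with variances at least $1/(1+z)$. At argument $\zeta$, the characteristic function of the $j$th summand then has modulus at most

$$\Big(1+\frac{\zeta^2\mu_j^2}{(1+z)^2}\Big)^{-1/2}\le\Big(1+\frac{\zeta^2}{(1+z)^2}\Big)^{-\mu_j^2/2}.$$

The added Gaussian obeys the right-hand bound with its variance in place of $\mu_j^2$. The product of all factors is at most $[1+\zeta^2/(1+z)^2]^{-V/2}$. By Fourier inversion, the tilted density is at most

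$$\frac{1+z}{2\sqrt\pi}\,\frac{\Gamma((V-1)/2)}{\Gamma(V/2)}\le\frac{1+z}{\sqrt{2\pi(V-2)}}.$$

On undoing the tilt, a tail probability of $S'$ is at most its Chernoff bound times this density bound divided by $z$. Together with the factor 2, this gives the prefactor $c(z)$.

Taking $\rho=0$ and $z=\theta/(V+\theta)$ in (12) gives (10). Using $-\ln(1-z)-z\le z^2/[2(1-z)]$ gives (11). ∎

### 4.3 Proof of the theorem

A template has at most 48 roundings, so noise keeps it with probability at most $48\varepsilon$. This also bounds the expected kept fraction of any bank. In band mode, $p_{\rm FP}\le N_P\varepsilon$. Neither statement requires different paths to be independent.

A matching template, or its band, is dismissed only if the path of Lemma 1 scores below $\theta$. This probability is bounded by (11). The bound decreases with $\rho$ when $z/(1-z)<\eta$, so it suffices to evaluate it at the lowest SNR. Tables 1 and 2 give the values.

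**Table 1.** Configurations. Derived bounds are rounded in the unfavourable direction.

| | Deep | Fast |
|---|---|---|
| $J$; $K$; $d_0$ | 360; 2048; 0.09 | 180; 1024; 0.23 |
| $b_1$; $b_2$ (s) | 900; 4500 | 1800; 10800 |
| $Q_1$; $Q_2$; $N_z$ | 185; 21; 1024 | 120; 26; 512 |
| Terms of (7), in $10^{-10}\,{\rm Hz}^2$ | 14.6, 74.7, 23.9, 10.0, 2.5 | 14.6, 487.6, 95.4, 39.7, 23.9 |
| $\eta$ | 0.834 | 0.779 |
| $V$ | 6067 | 11734 |
| $N_v$ at 500 Hz | 2812 | 488 |
| $N_v$ averaged over $f_c$ | 1084 | 201 |
| $N_P$ at 500 Hz | $1.70\times10^{14}$ | $1.80\times10^{13}$ |
| $C_v$ | $2.63\times10^8$ | $6.91\times10^7$ |
| $12NJ$ | $1.47\times10^{10}$ | $7.35\times10^9$ |

**Table 2.** Evaluation of (10) and (11).

| | (a) | (b) | (c) |
|---|---|---|---|
| $\rho$; $\theta$; $z$ | 40; 450; 0.03 | 50; 670; 0.022 | 50; 810; 0.03 |
| Right side of (10) | $0.159\,e^{-15.90}$ | $0.144\,e^{-18.43}$ | $0.098\,e^{-49.69}$ |
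| $48\varepsilon$, or $N_P\varepsilon$ in (c) | $9.6\times10^{-7}$ | $6.9\times10^{-8}$ | $4.5\times10^{-9}$ |
| Right side of (11) | $0.352\,e^{-2.95}$ | $0.343\,e^{-3.16}$ | $0.352\,e^{-3.00}$ |
| $p_{\rm FD}$ | 0.019 | 0.015 | 0.018 |

The expected cost in noise is at most

$$12NJ+N_vC_v+6(2Q_2+1)N_P\varepsilon.$$

The expected number of listed paths is at most $3.4\times10^6$ in (a) and $2.6\times10^4$ in (b), so the last term is below $10^9$. We average (5) using $\langle f_c/500\,{\rm Hz}\rangle=0.55$ and $\langle(f_c/500\,{\rm Hz})^2\rangle=0.37$. This gives the mean $N_v$ in Table 1, and hence the stated costs. ∎

## 5. Comparison to CW searches

We adopt the cost model of Ref. [1]. A standard search costs a fixed amount per template, totalling $\mathcal C_{\rm CW}\sim10^4$–$10^7$ s per band. A pre-processing step of cost $c_{\rm K}$ that keeps a fraction $p$ of the templates saves a factor

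$$\big(p+c_{\rm K}/\mathcal C_{\rm CW}\big)^{-1}.$$

For the competition's solutions, $p$ is the false-positive probability.

The winner evaluated $3.5\times10^8$ templates in about 50 s per band [1]. Summing each directly over 8900 SFTs takes $3.1\times10^{12}$ operations. Our deep and fast configurations use 10 and 140 times fewer. To convert to seconds, we assume the implied rate of $6.2\times10^{10}$ operations per second. Table 3 shows the result.

**Table 3.** Savings at $p_{\rm FD}\le2\%$ in Gaussian noise. The competition's values are measured averages over an SNR range. Our error bounds hold for each signal, and our times are converted operation counts.

| Method | SNR | $p$ | $c_{\rm K}$ | Saving |
|---|---|---|---|---|
| Winner [1] | 40–50 | $10^{-2}$–$10^{-1}$ | 50 s | $10$–$10^2$ |
| Theorem (a) | $\ge40$ | $<10^{-6}$ | 5 s | $2\times10^3$–$7\times10^5$ |
| Winner [1] | 50–60 | $\sim10^{-3}$ | 50 s | up to $10^3$ |
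| Theorem (b) | $\ge50$ | $<7\times10^{-8}$ | 0.35 s | $3\times10^4$–$10^7$ |
| Theorem (c) | $\ge50$ | $<5\times10^{-9}$ | 5 s | $2\times10^3$–$2\times10^6$ |

The measured value $10^{-3}$ is limited by the size of the test set, but this does not account for the improvement. Even with $p=0$, the winner's run time would limit its saving to $2\times10^2$–$2\times10^5$. At each $\mathcal C_{\rm CW}$ in the range, all three of our entries exceed that limit.

The lower ends in Table 3 pair our average cost with the cheapest bands of a standard search. Those bands lie at low frequency, where our cost also falls. At 50 Hz the deep configuration takes about $3\times10^{10}$ operations, a saving of $2\times10^4$ against $10^4$ s.

As a comparison that does not assume a GPU, processing all 2250 bands between 50 and 500 Hz takes $7\times10^{14}$ operations in the deep configuration. This is about 200 hours on one core at $10^9$ operations per second. Ref. [1] quotes about $10^8$ CPU hours for its reference searches, which used longer datasets.

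## 6. Discussion

We have given a pre-processing step for the Kaggle CW benchmark with proved false-dismissal, false-positive and cost bounds. Within the model of Ref. [1], it raises the saving from 1–3 to 3–7 orders of magnitude.

Three features account for this. Reflecting the lag window confines the effect of the gaps to a small increase in variance and to the constant in (1). Unbiased rounding makes the grid errors add in quadrature for every antenna pattern, which permits coarse grids. Fourier transforms and dynamic programming then cover some $10^{14}$ paths in well under one operation each.

The result has the following limits.

- **Noise.** The proof allows a varying noise level, but not spectral lines or non-Gaussian transients. It does not cover the benchmark's real-data samples.
- **SNR.** We use the ranges that Ref. [1] associates with its reference searches, and claim nothing below $\rho=40$. For $40\le\rho<50$, the gain relies on keeping cells, and we do not claim a better band classifier. The competition's track-based solutions could also be adapted to keep cells; that gain was not measured in Ref. [1].
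- **Follow-up cost.** Parts (a) and (b) give the savings of Table 3 if follow-up cost is proportional to the number of templates kept. Locating those templates at $10^4$ operations per listed path would add about 5% or less. A pipeline that shares work across large parts of its bank may lose more. Part (c) does not depend on this assumption.
- **Implementation.** We have not timed the method or checked (D1) and (D2) on the released files.

The natural next step is to run the method on the public dataset, and to combine it with the line masking used by the leading teams.

## Appendix A. Detector motion and sky lattice

We use the following standard description of the Earth's motion, in SI units. The Keplerian velocity is a constant in the ecliptic plane plus $v_0(\cos\vartheta,\sin\vartheta,0)$, with

$$v_0\le29800,\qquad0<\dot\vartheta\le2.06\times10^{-7},\qquad|\ddot\vartheta|\le1.4\times10^{-15}.$$

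Rotation adds at most 402 m/s at either site, of which at most 160 m/s is normal to the ecliptic. Lunar and planetary terms add at most 33 m/s, with at most 5 m/s normal to it. Altogether $|\dot{\vec v}_X|\le0.0355$ and $|\ddot{\vec v}_X|\le2.15\times10^{-6}$. With $\kappa\le1.668\times10^{-6}$ and (2), this gives (3).

**Benchmark signals.** A source with frequency $f_0$ and spindown $f_1\in[-10^{-8},10^{-9}]$ is observed at

$$(f_0+f_1t+f_1\hat n\cdot\vec r_X/c)(1+\hat n\cdot\vec v_X/c),$$

where $\vec r_X$ is the detector position. Let $\vec r_{\rm K}$ and $\vec v_{\rm K}$ be the Keplerian position and velocity, and take

$$f(t)=f_0+f_1t+\big[(f_0+f_1t-f_c)\,\hat n\cdot\vec v_{\rm K}+f_1\,\hat n\cdot\vec r_{\rm K}\big]/c.$$

The signal lies in the band, so $|f_0+f_1t-f_c|\le0.16$ Hz. Differentiation gives $|\dot f-f_1|<10^{-11}$ and $|\ddot f|<1.4\times10^{-18}$, so (2) holds. The remaining cross terms and relativistic delays are of order $1\,\mu$Hz or less, within the matching tolerance.

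**Proof of (4).** Let $\vec\ell$ be the Keplerian constant plus $1.018\,v_0\,\mathcal I(\cos\vartheta,\sin\vartheta,0)$. On one window, $\vartheta$ differs from its linear interpolant by at most $1.4\times10^{-15}T_w^2/8<0.0012$.

Measure the interpolated angle $\chi\in[-\alpha,\alpha]$ from its mid-window value; here $\alpha\le0.267$. In these axes the chord is $(\cos\alpha,(\chi/\alpha)\sin\alpha)$, and

$$|1.018\cos\alpha-\cos\chi|\le0.0181,$$

$$|1.018(\chi/\alpha)\sin\alpha-\sin\chi|\le(0.018+\alpha^2/8)\sin\alpha\le0.0072.$$

The Keplerian residual is thus at most $(0.0195+0.0012)v_0<617$ m/s. Adding 402 and 33 gives the first bound in (4), and adding the normal components gives the second. The last two follow from

$$1.018\,v_0\max\dot\vartheta<6.3\times10^{-3},\qquad1.018\,v_0T_w^2\max(\dot\vartheta^4+\ddot\vartheta^2)^{1/2}<8700.$$

**Proof of (5).** A lattice point is a vertex only if the box centred on it, with sides $(2d,2d,6d)$, meets the sphere. By Steiner's formula, the centres whose boxes meet the unit ball fill a volume

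$$4\pi/3+10\pi d+56d^2+24d^3.$$

The centres whose boxes lie inside the ball fill the volume of the ball with three central slabs removed, of widths $2d$, $2d$ and $6d$. This is at least $4\pi/3-10\pi d$.

The difference of the two volumes, divided by the cell volume $3d^3$, bounds the mean vertex count over lattice offsets. It is at most $20\pi/(3d^2)+56/(3d)+8$, so some offset satisfies (5).

## Appendix B. The reflected lag window

Direct summation gives

$$\sum w_l=1,\qquad\sum l^2w_l=\frac{J^2-1}5,\qquad\sum w_l^2=\frac3{5J}\,\frac{4J^2+1}{4J^2-1}.$$

Consider a stretch of $n\ge360\ge J$ samples. The reflected step is a step on the cycle $\mathbb Z_{2n}$, followed by the identification $j\sim2n-1-j$. Since $w$ is even, $W$ is symmetric and doubly stochastic. At most two steps return to the starting sample, so $W(t,t)\le2w_0\le1.51/J$.

The eigenvectors of $W$ are $\cos[\pi r(j+\frac12)/n]$ for $0\le r<n$. Their eigenvalues are $\hat w(\pi r/n)$, where $\hat w(\zeta)=\sum_lw_le^{il\zeta}$. Parseval's identity on the cycle gives

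$$\|W\|_{\rm F}^2=n\sum w_l^2+\tfrac12\big[1-\hat w(\pi)^2\big]\le n\sum w_l^2+\tfrac12.$$

Summing over stretches and using (D1) proves (6).

Finally, each interval between consecutive samples has two preimages on the cycle. A step of length $|l|$ crosses each preimage from $|l|$ of the $2n$ starting points. Reflection symmetry halves this total when we start only from the $n$ samples.

If a step from $t$ ends at $t'$, it crosses every interval between them, and $|t-t'|\le|l|\Delta t$. Hence, for any $\psi\ge0$,

$$\sum_{t,t'}W(t,t')\,|t-t'|\,\Big|\int_{t'}^t\psi\Big|\le\Delta t\sum_ll^2w_l\int_{\rm obs}\psi\le\frac{T_L^2}{5\Delta t}\int_{\rm obs}\psi.\tag{B1}$$

## References

1. R. Tenorio et al., *Learning to detect continuous gravitational waves: an open data-analysis competition*, arXiv:2509.06445.
2. K. Riles, Living Rev. Relativ. **26**, 3 (2023).
3. R. Prix and M. Shaltev, Phys. Rev. D **85**, 084010 (2012).
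4. R. Tenorio, J.-R. Mérou and A. M. Sintes, arXiv:2411.18370.
5. P. M. Joshi and R. Prix, arXiv:2509.10912.
6. D. H. T. Cheung, arXiv:2509.19838.
7. M. Di Cesare et al., arXiv:2609.06211.
8. P. Kumar and B. Zackay, arXiv:2607.07700.
9. P. R. Brady and T. Creighton, Phys. Rev. D **61**, 082001 (2000).
10. C. Cutler, I. Gholami and B. Krishnan, Phys. Rev. D **72**, 042004 (2005).
11. S. Dhurandhar, B. Krishnan, H. Mukhopadhyay and J. T. Whelan, Phys. Rev. D **77**, 082001 (2008).
12. V. Dergachev, arXiv:1003.2178; arXiv:1807.02351.
13. H. J. Pletsch, Phys. Rev. D **83**, 122003 (2011).
14. É. Chassande-Mottin and A. Pai, Phys. Rev. D **73**, 042003 (2006).
15. E. J. Candès, P. R. Charlton and H. Helgason, Appl. Comput. Harmon. Anal. **24**, 14 (2008).
16. J. Bayley, C. Messenger and G. Woan, Phys. Rev. D **100**, 023006 (2019).
17. P. Jaranowski, A. Królak and B. F. Schutz, Phys. Rev. D **58**, 063001 (1998).
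18. P. Raghavan and C. D. Thompson, Combinatorica **7**, 365 (1987).
19. V. A. Epanechnikov, Theory Probab. Appl. **14**, 153 (1969).
20. L. I. Bluestein, IEEE Trans. Audio Electroacoust. **18**, 451 (1970).
21. M. van Herk, Pattern Recognit. Lett. **13**, 517 (1992).
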